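\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[The vector-valued big $q$-Jacobi transform by residues]{Unitarity of the vector-valued big $q$-Jacobi transform by residue calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
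The vector-valued big $q$-Jacobi transform expands functions on a two-sided $q$-lattice in eigenfunctions of a second order $q$-difference operator. We give an elementary proof of Groenevelt's theorem that this transform is unitary, with explicit weights and explicit inverse. The orthogonality relations come from one contour integral of the Green kernel, and completeness from Bessel's inequality and polynomial approximation. The proof uses no spectral theory and treats all admissible parameters at once.
\end{abstract}

\maketitle

\section{Introduction}
The Jacobi transform \cite{Koo84} is the eigenfunction expansion for the hypergeometric differential operator on a half-line. Neretin \cite{Ne05} found a version on the whole line, in which the continuous spectrum is double and the kernel has two components. The big $q$-Jacobi function transform of Koelink and Stokman \cite{KS03} is a $q$-analogue of the first expansion. Groenevelt \cite{Gr09} constructed a $q$-analogue $\mathcal F$ of the second, the vector-valued big $q$-Jacobi transform. His main result \cite[Thm.~5.13]{Gr09} says that $\mathcal F$ is an isometric isomorphism onto an explicit Hilbert space, and gives its inverse. For the role of big $q$-Jacobi functions as Clebsch--Gordan coefficients, see \cite{Gr11}.

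The proof in \cite{Gr09}, the only one known to us, follows the method of \cite{KS03}. A difference operator $L$ is shown to be self-adjoint, and its spectral measure is computed from the resolvent. This requires transformation formulas for ${}_3\phi_2$-series and an identity between products of seven $\te$-functions. Surjectivity is then proved by the Dirichlet kernel method of \cite{Go65}, \cite{BM67}, which produces a second $2\times2$ matrix that has to be inverted. All this is done for generic parameters, and the general case is referred to continuity.

In this paper we prove the same theorem, Theorem \ref{thm:main} below, without these steps. The argument has three parts.
\begin{itemize}
\item Summation by parts bounds the Green kernel by a multiple of $1/|\im\mu|$, where $\mu=\ga+1/\ga$ is the eigenvalue. On the circle $|\ga|=r$ the factor $1-r^2/\ga^2$ cancels the singularity of this bound. The residue theorem then gives the orthogonality relations for the kernel of $\mathcal F$.
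\item Cramer's rule writes the jump of the Green kernel across $[-2,2]$ as a sum of two squares. The matrix weight, and its positivity, are read off from this.
\item Surjectivity follows from the case of equality in Bessel's inequality and the Weierstrass approximation theorem.
\end{itemize}
The only $q$-identity that we quote is the three-term relation \eqref{eq:theta}.

The operator, its eigenfunctions, the Green kernel and the explicit formulas are due to \cite{GIM96}, \cite{KS03} and \cite{Gr09}; we derive again what we need. Our tools are classical too. Integrating a Green function over large contours is the method of Titchmarsh \cite{Ti62}, and contour shifts are used for a $q$-deformed Plancherel formula in \cite{BCPS15}. The factor $1-r^2/\ga^2$ is borrowed from Newman's proof of the prime number theorem \cite{New80}. Lemma \ref{lem:jump} is the usual scattering computation for Jacobi operators, see \cite{Te00}. Determining connection coefficients from their quasi-periodicity goes back to Birkhoff \cite{Bi13}.

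Section \ref{sec2} contains the definition of $L$ and the summation by parts formula. Section \ref{sec3} deals with the eigenfunctions and their Casorati determinants, and Section \ref{sec4} with the Green kernel. The transform is defined in Section \ref{sec5}, where the theorem is proved.

\medskip
\textit{Notations.} Throughout, $0<q<1$ and $\T$ is the unit circle. Circles are oriented counterclockwise. We suppress the base in $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$, $0\le n\le\infty$, and we put $\te(x)=(x)_\infty(q/x)_\infty$. Several arguments, or an exponent with $\pm$, indicate a product; for instance $(x,y\ga^{\pm1})_n=(x)_n(y\ga)_n(y/\ga)_n$. A fraction such as $cq\ga/as$ means $cq\ga/(as)$. We have $\te(x)=\te(q/x)=-x\te(qx)=-x\te(1/x)$. For $\al\be=\al'\be'$, Weierstrass' relation \cite[Exer.~2.16(i)]{GR04} can be written as
\begin{equation}\label{eq:theta}
\te(\al x,\be x,\al'y,\be'y)-\te(\al'x,\be'x,\al y,\be y)=-\al x\,\te(\al'/\al,\be'/\al,y/x,\al\be xy).
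\end{equation}

\section{The $q$-difference operator}\label{sec2}
This section recalls the setting of \cite{Gr09}.

\subsection{The operator and the Hilbert space}
Let $z_-<0<z_+$, $\R_q^\pm=z_\pm q^\Z$ and $\R_q=\R_q^-\cup\R_q^+$. Call a pair $(\al,\be)$ of nonzero complex numbers \emph{admissible} if $1/\al,1/\be\notin\R_q$ and one of the following holds: either $\al=\overline\be$, or $1/\al$ and $1/\be$ are real, lie between the same two consecutive points of $\R_q$, and $|\al|<|\be|$. Let $P$ be the set of $(a,b,c,d)$ with $(a,b)$ and $(c,d)$ admissible and $a\ne b$. We fix any point of $P$. Then $ab>0$, $cd>0$, and
\begin{equation}\label{eq:par}
q<|a/b|\le1,\qquad q<|c/d|\le1,\qquad \te(a/b)\neq0.
\end{equation}
Put $s=\sqrt{cdq/ab}>0$, $\tau=absz_+z_-<0$ and $\mu(\ga)=\ga+1/\ga$. Define
\begin{gather*}
(Lf)(x)=A(x)f(x/q)+B(x)f(qx)+C(x)f(x),\\
A(x)=s^{-1}\Big(1-\frac q{ax}\Big)\Big(1-\frac q{bx}\Big),\quad
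B(x)=s\Big(1-\frac1{cx}\Big)\Big(1-\frac1{dx}\Big),\quad C=\mu(s)-A-B.
\end{gather*}
On $\R_q$ the coefficients are real and $AB\ne0$. A dagger denotes the interchange of $a$ and $b$; it leaves $L$ unchanged. The space $\mathcal L^2$ has inner product
\[
\langle f,g\rangle=\sum_{x\in\R_q}f(x)\overline{g(x)}\,m(x),\qquad m(x)=(1-q)|x|w(x),\qquad w(x)=\frac{(ax,bx)_\infty}{(cx,dx)_\infty}>0 .
\]

\subsection{The Casorati determinant}
Put
\[
D(f,g)(x)=p(x)\big(f(x)g(qx)-f(qx)g(x)\big),\qquad
p(x)=\frac{(1-q)s}{cdx}\frac{(ax,bx)_\infty}{(cqx,dqx)_\infty}.
\]
Since $p(x)=(1-q)xw(x)B(x)$ and $p(x/q)=(1-q)xw(x)A(x)$, we have
\begin{equation}\label{eq:tele}
(1-q)xw(x)\big(gLf-fLg\big)(x)=D(f,g)(x/q)-D(f,g)(x).
\end{equation}
This holds for complex $x$ as well, away from the poles. For $x=z_\pm q^{-k}$ and $k\to\infty$,
\begin{equation}\label{eq:K}
m(x)\sim|K_\pm|s^{-2k},\qquad p(x)\sim K_\pm s^{1-2k},\qquad K_\pm=(1-q)z_\pm\frac{\te(az_\pm,bz_\pm)}{\te(cz_\pm,dz_\pm)},
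\end{equation}
and $K_-<0<K_+$. A function on $\R_q$ is \emph{regular} if near $0$ it is given, on both sides, by one convergent power series. For regular $f$ and $g$,
\begin{equation}\label{eq:D0}
\lim_{x\to0}D(f,g)(x)=\frac{(1-q)^2s}{cd}\big(f'(0)g(0)-f(0)g'(0)\big).
\end{equation}

\begin{lem}\label{lem:sym}
If $f,g$ are regular and $f,g,Lf,Lg\in\mathcal L^2$, then $\langle Lf,g\rangle=\langle f,Lg\rangle$.
\end{lem}
\begin{proof}
Sum \eqref{eq:tele} for $f$ and $\overline g$ over $\R_q^+$ and over $\R_q^-$, and subtract. The two boundary terms at $0$ cancel by \eqref{eq:D0}. Those at $\pm\infty$ vanish, because by \eqref{eq:K} both $f$ and $g$ are $o(s^k)$ at $z_\pm q^{-k}$.
\end{proof}

\section{Eigenfunctions and their determinants}\label{sec3}
In this section we introduce four solutions of the eigenvalue equation and evaluate their Casorati determinants.

\subsection{Regular solutions}
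For $\mu\in\C$ let $V_\mu$ be the space of regular solutions of $Lf=\mu f$ on $\R_q$.

\begin{lem}\label{lem:V}
The space $V_\mu$ has a basis $f_0,f_1$ whose values are entire in $\mu$ and are bounded near $x=0$, locally uniformly in $\mu$. On $V_\mu$ the determinant $D$ is independent of $x$ and nondegenerate. Every solution on $\R_q^+$, or on $\R_q^-$, is the restriction of exactly one element of $V_\mu$.
\end{lem}
\begin{proof}
We have
\begin{equation}\label{eq:Lxn}
Lx^n=\mu(sq^n)x^n+\al_nx^{n-1}+\be_nx^{n-2},\qquad \be_n=\frac s{cd}(q^{1-n}-1)(1-q^n),
\end{equation}
with $\al_0=0$ and $\al_n=\mathcal O(q^{-n})$. So $\sum u_nx^n$ is a solution precisely when
\[
\be_nu_n+\al_{n-1}u_{n-1}+\big(\mu(sq^{n-2})-\mu\big)u_{n-2}=0,\qquad n\ge2 .
\]
Here $u_0,u_1$ are free, and $|u_n|\le M(|u_{n-1}|+|u_{n-2}|)$ with $M$ locally uniform in $\mu$. Thus the series converges near $0$, and the equation extends it to $\R_q$. Let $f_0,f_1$ correspond to $(u_0,u_1)=(1,0),(0,1)$. By \eqref{eq:tele} and \eqref{eq:D0}, $D(f_0,f_1)$ is a nonzero constant. Hence $f_0,f_1$ remain independent on $\R_q^\pm$, where the solution space is two-dimensional.
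\end{proof}

For $f,g,u\in V_\mu$, Cramer's rule reads
\begin{equation}\label{eq:cramer}
D(f,g)\,u=D(u,g)\,f+D(f,u)\,g.
\end{equation}

\subsection{Big $q$-Jacobi functions and asymptotic solutions}
Let $\mathcal S=\{\ga \mid 0<|\ga|<q^{-1/2}\}$. For $\ga\in\mathcal S$ define
\begin{align*}
\phi_\ga(x)&=\sum_{n\ge0}\frac{(s\ga^{\pm1})_n}{(q)_n}\Big(\frac{cq^{n+1}}a,\frac{dq^{n+1}}a\Big)_\infty e_n(x),& e_n(x)&=(q/ax)_n(bx)^n,\\
S_\ga(x)&=\sum_{n\ge0}\frac{(q\ga/s,cq\ga/as,dq\ga/as)_n}{(q,q\ga^2)_n}E_n(x),& E_n(x)&=\frac{(q/bx,q^{n+2}\ga/asx)_\infty}{(q/cx,q/dx)_\infty}\Big(\frac q{bx}\Big)^n,
\end{align*}
for $|bx|<1$ and $|bx|>q$ respectively. The $e_n$ are polynomials, so $\phi_\ga$ is analytic at $0$. Let $L_\ga$ be $L$ with $A$ replaced by $s\ga A$ and $B$ by $B/s\ga$, and with the same $C$.

\begin{lem}\label{lem:series}
The functions $\chi_\ga(x)=(bx)_\infty\phi_\ga(x)$ and $F_\ga(x)=(q/cx,q/dx)_\infty S_\ga(x)$ continue analytically to $\C$ and to $\C^*\cup\{\infty\}$ respectively, and are analytic in $\ga$. Moreover $F_\ga(\infty)=1$,
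\begin{equation}\label{eq:values}
\chi_\ga(1/b)=(s\ga^{\pm1},qb/a)_\infty,\qquad F_\ga(q/b)=\frac{(q\ga/s,cq\ga/as,dq\ga/as)_\infty}{(q\ga^2)_\infty},
\end{equation}
and $L\phi_\ga=\mu(\ga)\phi_\ga$, $L_\ga S_\ga=\mu(\ga)S_\ga$.
\end{lem}
\begin{proof}
Both $\phi_\ga(x)$ and $F_\ga(x)/(q/bx)_\infty$ have the form $\sum u_nt^n$, with $t=bx$ and $t=q/bx$ respectively. Since $(y)_n=(y)_\infty/(yq^n)_\infty$, for large $n$ we have $u_n=U(q^n)$, with $U(\xi)=\sum U_j\xi^j$ analytic at $0$. So, for every $J$, the difference $\sum u_nt^n-\sum_{j<J}U_j/(1-q^jt)$ is analytic in $|t|<q^{-J}$. Therefore $(t)_\infty\sum u_nt^n$ is entire in $t$, and equals $(q)_\infty\lim u_n$ at $t=1$. All this is locally uniform in $x\in\C^*$ and $\ga$, which proves the continuation and \eqref{eq:values}.

For the equations, write $t=1/x$ and $y=\ga q^n$. Directly from the definitions,
\begin{align*}
Le_n/e_n&=\mu(s)+s^{-1}(q^{-n}-1)(1-qt/b)+s(q^n-1)\frac{(1-t/c)(1-t/d)}{1-q^nt/a},\\
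L_\ga E_n/E_n&=C(x)+y\,\frac{(1-qt/a)(1-qt/c)(1-qt/d)}{1-q^2yt/as}+y^{-1}(1-t/b)(1-qyt/as).
\end{align*}
Because $abs^2=cdq$, both expressions are bounded as $t\to\infty$. Each is thus determined by its value at $t=0$ and its one residue, and we get
\begin{align*}
Le_n&=\mu(sq^n)e_n-s^{-1}q^{1-n}(1-q^n)(1-cq^n/a)(1-dq^n/a)\,e_{n-1},\\
L_\ga E_n&=\mu(y)E_n-(qy)^{-1}(1-qy/s)(1-cqy/as)(1-dqy/as)\,E_{n+1}.
\end{align*}
As $\mu(\xi)-\mu(\ga)=\xi^{-1}(1-\xi\ga^{\pm1})$, the series for $(L-\mu(\ga))\phi_\ga$ and $(L_\ga-\mu(\ga))S_\ga$ telescope to zero for small and large $|x|$ respectively. Analytic continuation finishes the proof.
\end{proof}

It follows that the big $q$-Jacobi functions $\phi_\ga$ and $\phi_\ga^\dagger$ belong to $V_{\mu(\ga)}$. It also follows that
\begin{equation}\label{eq:Phi}
\Phi_\ga^\pm(z_\pm q^{-k})=(s\ga)^kS_\ga(z_\pm q^{-k})=(s\ga)^k\big(1+\mathcal O(q^k)\big),\qquad k\to\infty,
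\end{equation}
is a solution on $\R_q^\pm$, and the estimate is locally uniform in $\ga$. We extend $\Phi^\pm_\ga$ to an element of $V_{\mu(\ga)}$ by Lemma \ref{lem:V}. Expanding it in $f_0,f_1$ by \eqref{eq:cramer} shows that $\Phi_\ga^\pm(x)$ is analytic in $\ga\in\mathcal S$, and bounded near $x=0$ locally uniformly in $\ga$.

By \eqref{eq:K}, two solutions with the asymptotics \eqref{eq:Phi} have determinant zero, so they coincide. In particular $(\Phi_\ga^\pm)^\dagger=\Phi_\ga^\pm$ and $\overline{\Phi_\ga^\pm}=\Phi^\pm_{\overline\ga}$. The same asymptotics give
\begin{equation}\label{eq:DPhi}
D(\Phi_\ga^\pm,\Phi_{1/\ga}^\pm)=(\ga-1/\ga)K_\pm,\qquad\ga\in\T.
\end{equation}

\subsection{Evaluation of the determinants}
Put
\[
h(\ga)=-\frac{(s\ga,cq\ga/as,dq\ga/as)_\infty}{\ga\,(q\ga^2)_\infty},\qquad\Theta=\te(cz_+,dz_+,cz_-,dz_-).
\]

\begin{prop}\label{prop:det}
For $\ga\in\mathcal S$ the determinants $\Delta=D(\phi_\ga,\phi_\ga^\dagger)$, $W_\pm=D(\Phi_\ga^\pm,\phi_\ga)$ and $v=D(\Phi_\ga^+,\Phi_\ga^-)$ are
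\begin{align}
\Delta(\ga)&=\frac{(1-q)q}{as}\,\te(a/b)\,(s\ga^{\pm1})_\infty,\label{eq:Delta}\\
W_\pm(\ga)&=h(\ga)\,(1-q)z_\pm\frac{\te(az_\pm,bsz_\pm/\ga)}{\te(cz_\pm,dz_\pm)},\label{eq:W}\\
v(\ga)&=-\frac{(1-q)z_+\te(z_-/z_+)}{\Theta}\,\frac{\te(\tau/q\ga)}{\ga\,(q\ga^2)_\infty^2}\Big(s\ga,\frac{q\ga}s,\frac{cq\ga}{as},\frac{dq\ga}{as},\frac{cq\ga}{bs},\frac{dq\ga}{bs}\Big)_\infty.\label{eq:v}
\end{align}
\end{prop}
\begin{proof}
By continuity we may assume that $\te(s/\ga)$, $(s\ga)_\infty$ and $(cq/b,dq/b)_\infty$ are nonzero. We drop the subscript $\ga$. The meromorphic function
\[
D(\phi,\phi^\dagger)(x)=\frac{(1-q)s}{cdx\,(cqx,dqx)_\infty}\Big((1-ax)\chi(x)\chi^\dagger(qx)-(1-bx)\chi(qx)\chi^\dagger(x)\Big)
\]
is invariant under $x\mapsto qx$ and analytic at $0$, hence constant. Take $x=1/b$. We have $\chi^\dagger(q/b)=(aq/b,cq/b,dq/b)_\infty$, because $e_n^\dagger(q/b)=0$ for $n\ge1$. With \eqref{eq:values} this gives \eqref{eq:Delta}.

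Next, $W_\pm$ is the value at $z=z_\pm$ of
\[
W(z)=p(z)\big(S(z)\phi(qz)-(s\ga)^{-1}S(qz)\phi(z)\big)=\frac{(1-q)z}{\te(cz,dz)}\,X(z),
\]
where
\[
X(z)=(az)_\infty\big((1-bz)B(z)F(z)\chi(qz)-\ga^{-1}F(qz)\chi(z)\big)
\]
is analytic on $\C^*$. By \eqref{eq:tele} on the lattice $zq^\Z$ we have $W(qz)=s\ga W(z)$, that is, $X(qz)=s\ga X(z)/(qcdz^2)$. Since $X(1/a)=0$, the function $X$ vanishes on $a^{-1}q^\Z$. So $Y(z)=X(z)/\te(az)$ is analytic on $\C^*$, and $Y(qz)=-\ga Y(z)/(bsz)$. This equation determines the Laurent coefficients of $Y$ up to a common factor, and $\te(bsz/\ga)$ satisfies it. Hence $X(z)=\text{const}\cdot\te(az,bsz/\ga)$. At $z=1/b$ we find
\[
\text{const}\cdot\te(a/b,s/\ga)=-\ga^{-1}(a/b)_\infty F(q/b)\chi(1/b),
\]
so the constant is $h(\ga)$ by \eqref{eq:values}. This proves \eqref{eq:W}.

Finally, \eqref{eq:cramer} gives
\begin{equation}\label{eq:expand}
\Delta\,\Phi^\pm=W_\pm^\dagger\,\phi-W_\pm\,\phi^\dagger ,
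\end{equation}
so $v\Delta=W_+W_-^\dagger-W_+^\dagger W_-$. Apply \eqref{eq:theta} with $(x,y)=(z_+,z_-)$ and $(\al,\be,\al',\be')=(a,bs/\ga,b,as/\ga)$. The result is
\begin{equation}\label{eq:vDelta}
v\Delta=hh^\dagger\,\frac{(1-q)^2bz_+^2z_-}{\Theta}\,\te(a/b,z_-/z_+,s/\ga,\tau/\ga),
\end{equation}
and division by \eqref{eq:Delta} gives \eqref{eq:v}.
\end{proof}

\section{The Green kernel}\label{sec4}
For $x,y\in\R_q$ define the meromorphic function
\[
G_\ga(x,y)=\frac{\Phi_\ga^-(\min(x,y))\,\Phi_\ga^+(\max(x,y))}{v(\ga)},\qquad\ga\in\mathcal S .
\]
In this section we bound it, and we describe it at its poles and on $\T$.

Let $\Ga$ be the set of zeros of $v$ in $0<|\ga|<1$. By \eqref{eq:par}, the numbers $cq/as$, $cq/bs$ and $dq/bs$ have modulus less than $1$. Further $|dq/as|^2=q|bd/ac|<1/q$, and this can exceed $1$ only if $a,b,c,d$ are all real. So by \eqref{eq:v} the set $\Ga$ is real, and consists of those points
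\begin{equation}\label{eq:Gamma}
\tau q^{k-1}\ \ (k\in\Z),\qquad s^{-1}q^{-k}\ \ (k\ge0),\qquad sq^{-1-k}\ \ (k\ge0),\qquad as/dq
\end{equation}
that have modulus less than $1$.

\subsection{An estimate}
Let $0<|\ga|<1$ and $\ga\notin\Ga$. The function $G=G_\ga(\cdot,y)$ is regular, and it lies in $\mathcal L^2$ by \eqref{eq:K} and \eqref{eq:Phi}. It satisfies
\begin{equation}\label{eq:green}
(LG)(x)=\mu(\ga)G(x)+\de_{xy}/m(y).
\end{equation}
This is clear for $x\ne y$. For $x=y$, subtract from $G$ the element of $V_{\mu(\ga)}$ that agrees with it at $y$ and $y/q$. The difference has the value $\operatorname{sgn}(y)/p(y)$ at $qy$, and $\operatorname{sgn}(y)B(y)/p(y)=1/m(y)$.

\begin{lem}\label{lem:bound}
For nonreal $\ga$ with $|\ga|<1$ we have $|G_\ga(x,y)|\le\big(m(x)m(y)\big)^{-1/2}\,|\im\mu(\ga)|^{-1}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:sym}, $\langle LG,G\rangle=\mu(\ga)\|G\|^2+\overline{G(y)}$ is real. Hence $|\im\mu(\ga)|\,\|G\|^2\le|G(y)|$. Now use $|G(x)|\le m(x)^{-1/2}\|G\|$, first at $y$ and then at $x$.
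\end{proof}

\subsection{The poles}
For $\ga\in\Ga$ we have $\Phi_\ga^+=\ka(\ga)\Phi_\ga^-$ for some $\ka(\ga)\ne0$. So $\Phi_\ga^+$ is a real-valued element of $\mathcal L^2$.

\begin{lem}\label{lem:norm}
Each $\ga\in\Ga$ is a simple zero of $v$, and
\begin{equation}\label{eq:N}
N(\ga):=-\frac{\mu'(\ga)}{\ka(\ga)v'(\ga)}=\frac1{\|\Phi_\ga^+\|^2}.
\end{equation}
The residue of $\mu'(\la)G_\la(x,y)$ at $\la=\ga$ is $-N(\ga)\Phi_\ga^+(x)\Phi_\ga^+(y)$. For the four kinds of points in \eqref{eq:Gamma}, in that order, $\ka(\ga)$ equals
\[
\Big(\frac{z_+}{z_-}\Big)^{k+1}\frac{\te(cz_-,dz_-)}{\te(cz_+,dz_+)},\quad
\Big(\frac{z_-}{z_+}\Big)^k,\quad
\Big(\frac{z_-}{z_+}\Big)^k\frac{\te(az_+,bz_+,cz_-,dz_-)}{\te(az_-,bz_-,cz_+,dz_+)},\quad
\frac{\te(bz_+,cz_-)}{\te(bz_-,cz_+)}.
\]
\end{lem}
\begin{proof}
Choose $y$ with $\Phi_\ga^+(y)\ne0$. For $\la\ne\ga$ near $\ga$, Lemma \ref{lem:sym} and \eqref{eq:green} give
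\[
\frac{v(\la)}{\mu(\ga)-\mu(\la)}\,\Phi_\ga^+(y)=\big\langle v(\la)G_\la(\cdot,y),\Phi_\ga^+\big\rangle .
\]
Let $\la\to\ga$. The terms of the sum on the right are uniformly $\mathcal O(|\la\ga|^k)$ at $x=z_\pm q^{-k}\to\pm\infty$, and $\mathcal O(|x|)$ near $0$. By dominated convergence, $-v'(\ga)/\mu'(\ga)=\|\Phi_\ga^+\|^2/\ka(\ga)\ne0$. This proves \eqref{eq:N} and the formula for the residue.

Since the zero is simple, only one factor of \eqref{eq:v} vanishes at $\ga$. Thus $h^\dagger(\ga)\ne0$ in the first, third and fourth case. In these cases $asz_\pm/\ga$ equals $q^{1-k}/bz_\mp$, $az_\pm q^{k+1}$ and $dqz_\pm$ respectively, and $\ka=W_+^\dagger/W_-^\dagger$ is read off from \eqref{eq:W}. In the second case $sq^k>1$, so $\mu(s),\dots,\mu(sq^k)$ are distinct. By \eqref{eq:Lxn}, $V_{\mu(\ga)}$ then contains a monic polynomial of degree $k$. It equals $z_\pm^k\Phi_\ga^\pm$, because $\Phi_\ga^\pm$ is determined by the asymptotics \eqref{eq:Phi}.
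\end{proof}

\subsection{The unit circle}
For $\ga\in\T\setminus\{\pm1\}$ put $\eta=\ga-1/\ga$ and
\[
\rho_\ga(x,y)=\eta\,\big(G_\ga(x,y)-G_{1/\ga}(x,y)\big).
\]

\begin{lem}\label{lem:jump}
On $\T$ we have $|v|^2\ge|\eta^2K_+K_-|$. Consequently $\mu'(\ga)G_\ga(x,y)$ has no poles on $\T$, not even at $\pm1$. Moreover, $\rho_\ga$ is real and
\begin{equation}\label{eq:jump}
\rho_\ga(x,y)=\frac{|\eta|^2}{|v|^2}\Big(|K_-|\,\overline{\Phi_\ga^+(x)}\,\Phi_\ga^+(y)+K_+\,\overline{\Phi_\ga^-(x)}\,\Phi_\ga^-(y)\Big).
\end{equation}
\end{lem}
\begin{proof}
Write $f=\Phi_\ga^+$, $g=\Phi_\ga^-$ and $\be=D(\overline f,g)$. Replacing $\ga$ by $1/\ga$ conjugates $f$, $g$ and $v$. From \eqref{eq:cramer} and \eqref{eq:DPhi},
\[
v\overline f=\be f+\eta K_+g,\qquad\overline vg=\eta K_-\overline f+\be\overline g .
\]
Apply $D(\cdot,\overline g)$ to the first equation. Since $\eta^2\le0$, this gives $|v|^2=|\be|^2+|\eta^2K_+K_-|$. So the meromorphic function $\mu'/v=\eta/\ga v$ is bounded on $\T$. For $x\le y$ the two equations give
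\[
|v|^2\big(G_\ga-G_{1/\ga}\big)(x,y)=\overline vg(x)f(y)-\overline{g(x)}\,v\overline{f(y)}
=\eta\big(K_-\overline{f(x)}f(y)-K_+\overline{g(x)}g(y)\big),
\]
which is \eqref{eq:jump}. The left side of \eqref{eq:jump} is real and symmetric in $x,y$, and the right side is Hermitian. So the formula holds for $x>y$ too.
\end{proof}

We now express $\rho_\ga$ in big $q$-Jacobi functions. Define
\begin{align*}
\Omega(\ga)&=\frac{(\ga^{\pm2})_\infty}{(1-q)abz_+^2z_-^2\,(s\ga^{\pm1})_\infty\,\te(a/b,b/a,z_+/z_-,z_-/z_+,s\ga^{\pm1},\tau\ga^{\pm1})},\\
Q(\ga)&=z_-\te(az_+,cz_+,dz_+,bz_-,asz_-\ga^{\pm1})-z_+\te(az_-,cz_-,dz_-,bz_+,asz_+\ga^{\pm1}),\\
v_1(\ga)&=\frac{\Omega(\ga)Q(\ga)\,\te(bz_+,bz_-)}{(cq\ga^{\pm1}/as,dq\ga^{\pm1}/as)_\infty},\\
v_2(\ga)&=\Omega(\ga)\,z_+\,\te(az_+,bz_+,az_-,bz_-,z_-/z_+,cdz_+z_-).
\end{align*}

\begin{lem}\label{lem:weight}
For $\ga\in\T\setminus\{\pm1\}$,
\[
\rho_\ga(x,y)=v_1\,\phi_\ga(x)\phi_\ga(y)+v_2\big(\phi_\ga(x)\phi_\ga^\dagger(y)+\phi_\ga^\dagger(x)\phi_\ga(y)\big)+v_1^\dagger\,\phi_\ga^\dagger(x)\phi_\ga^\dagger(y).
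\]
\end{lem}
\begin{proof}
A tilde denotes the substitution $\ga\mapsto1/\ga$, which fixes $\phi_\ga$, $\phi_\ga^\dagger$ and $\Delta\neq0$. Insert \eqref{eq:expand} into \eqref{eq:jump}. The coefficients of $\phi_\ga(x)\phi_\ga(y)$ and of $\phi_\ga(x)\phi_\ga^\dagger(y)$ are $\eta^2/(v\tilde v\Delta^2)$ times
\[
I_1=K_-\tilde W_+^\dagger W_+^\dagger-K_+\tilde W_-^\dagger W_-^\dagger,\qquad
I_2=K_+\tilde W_-^\dagger W_--K_-\tilde W_+^\dagger W_+ .
\]
Put $J=(1-q)^3z_+z_-/\Theta^2$ and $\omega=(s\ga^{\pm1})_\infty/(q\ga^{\pm2})_\infty$. Then \eqref{eq:vDelta} and \eqref{eq:W} give
\begin{align*}
\frac{\eta^2}{v\tilde v\Delta^2}&=-\frac{\Omega\,\omega}{Jh\tilde hh^\dagger\tilde h^\dagger},\qquad
I_1=-Jh^\dagger\tilde h^\dagger\,\te(bz_+,bz_-)\,Q,\\
I_2&=-Jh\tilde h^\dagger\,\te(az_+,bz_+,az_-,bz_-)\\
&\quad\times\big[z_+\te(as\ga z_+,bsz_+/\ga,cz_-,dz_-)-z_-\te(cz_+,dz_+,as\ga z_-,bsz_-/\ga)\big].
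\end{align*}
Use $z\,\te(as\ga z)=-(q/as\ga)\,\te(as\ga z/q)$, and then \eqref{eq:theta} with $(x,y)=(z_+,z_-)$ and $(\al,\be,\al',\be')=(as\ga/q,bs/\ga,c,d)$. The square bracket becomes
\[
z_+\,\te(cq/as\ga,dq/as\ga,z_-/z_+,cdz_+z_-).
\]
Since $h\tilde h=\omega\,(cq\ga^{\pm1}/as,dq\ga^{\pm1}/as)_\infty$ and $\tilde hh^\dagger=\omega\,\te(cq/as\ga,dq/as\ga)$, the two coefficients are $v_1$ and $v_2$. The other two follow from $\rho_\ga^\dagger=\rho_\ga$ and $v_2^\dagger=v_2$.
\end{proof}

\section{The transform and its inverse}\label{sec5}

\subsection{Definition of the transform}
For a column vector $\xi\in\C^2$ let $\xi^T$ be the row $(\overline{\xi_1},\overline{\xi_2})$ if $a=\overline b$, and $(\overline{\xi_2},\overline{\xi_1})$ otherwise. For $\ga\in\T$ put
\[
\Psi(x,\ga)=\begin{pmatrix}\phi_\ga(x)\\ \phi_\ga^\dagger(x)\end{pmatrix},\qquad
\mathbf v(\ga)=\begin{pmatrix}v_2(\ga)&v_1^\dagger(\ga)\\ v_1(\ga)&v_2(\ga)\end{pmatrix},
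\]
and for $\ga\in\Ga$ put $\Psi(x,\ga)=\Phi_\ga^+(x)$.

Let $\ga\in\T\setminus\{\pm1\}$. Complex conjugation interchanges $\phi_\ga$ and $\phi_\ga^\dagger$ if $a=\overline b$, and fixes both otherwise. So Lemma \ref{lem:weight} says that
\begin{equation}\label{eq:form}
\Psi(y,\ga)^T\,\mathbf v(\ga)\,\Psi(x,\ga)=\rho_\ga(x,y).
\end{equation}
As $\Delta(\ga)\ne0$, the vectors $\Psi(x,\ga)$, $x\in\R_q$, span $\C^2$. As $v(\ga)\ne0$, the values $\Phi_\ga^\pm(x)$ are two independent linear forms in $\Psi(x,\ga)$. Hence \eqref{eq:jump} and \eqref{eq:form} show that $\xi_2^T\mathbf v(\ga)\xi_1$ is an inner product on $\C^2$.

Let $\mathcal H$ be the Hilbert space of measurable functions $g$ on $\T\cup\Ga$ that are $\C^2$-valued with $g(1/\ga)=g(\ga)$ on $\T$, are $\C$-valued on $\Ga$, and have finite norm for
\[
\langle g_1,g_2\rangle_{\mathcal H}=\frac1{4\pi i}\int_\T g_2(\ga)^T\mathbf v(\ga)g_1(\ga)\frac{d\ga}\ga+\sum_{\ga\in\Ga}g_1(\ga)\overline{g_2(\ga)}N(\ga).
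\]
For finitely supported $f$ on $\R_q$, and for $g\in\mathcal H$, define
\[
(\mathcal Ff)(\ga)=\sum_{x\in\R_q}f(x)\Psi(x,\ga)m(x),\qquad(\mathcal Gg)(x)=\langle g,\Psi(x,\cdot)\rangle_{\mathcal H}.
\]
That $\Psi(x,\cdot)\in\mathcal H$ is part of Proposition \ref{prop:orth}.

\begin{rem}
These are the objects of \cite{Gr09}, up to a constant rescaling on $\T$. With $\epsilon=(cq/a,dq/a)_\infty$, the big $q$-Jacobi function used there is
\[
\epsilon^{-1}\phi_\ga(x)={}_3\phi_2\Big(\genfrac{}{}{0pt}{}{q/ax,\,s\ga,\,s/\ga}{cq/a,\,dq/a}\,;q,bx\Big),
\]
and the weights there are $\epsilon^2v_1$ and $\epsilon\epsilon^\dagger v_2$. If $\epsilon\epsilon^\dagger\ne0$, multiplication by $\operatorname{diag}(\epsilon,\epsilon^\dagger)$ on $\T$ identifies the two Hilbert spaces and the two transforms. If $\epsilon\epsilon^\dagger=0$, one of the ${}_3\phi_2$-series has a vanishing denominator, and the rescaling is what gives the statement a meaning. Our $\ka$ is the function $b(\ga)$ of \cite[Lemma~4.6]{Gr09}, and \eqref{eq:N} is the definition of $N$ in \cite[Prop.~4.7]{Gr09}. In the description of $\Ga$ in \cite[\S4.3]{Gr09} the condition $\al q^k>1$ should be read as $|\al q^k|>1$, since $dq/as$ may be negative.
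\end{rem}

\subsection{Orthogonality relations}
The next proposition replaces the spectral analysis of $L$.

\begin{prop}\label{prop:orth}
For $x,y\in\R_q$ we have $\Psi(x,\cdot)\in\mathcal H$ and $\langle\Psi(x,\cdot),\Psi(y,\cdot)\rangle_{\mathcal H}=\de_{xy}/m(y)$.
\end{prop}
\begin{proof}
For small $r>0$ with $\pm r\notin\Ga$, consider
\[
I(r)=\frac1{2\pi i}\int_{|\ga|=r}\Big(1-\frac{r^2}{\ga^2}\Big)G_\ga(x,y)\,\mu'(\ga)\,d\ga .
\]
On the circle $\ga=re^{it}$ we have
\[
|1-r^2/\ga^2|=2|\sin t|,\qquad|\im\mu(\ga)|=(r^{-1}-r)|\sin t| .
\]
So by Lemma \ref{lem:bound}, $(1-r^2/\ga^2)G_\ga(x',y)=\mathcal O(r)$ uniformly in $t$, for each fixed $x'$. Use this for $x'=x/q,\,x,\,qx$ in \eqref{eq:green}. We obtain
\[
\Big(1-\frac{r^2}{\ga^2}\Big)\mu(\ga)G_\ga(x,y)=-(1-e^{-2it})\frac{\de_{xy}}{m(y)}+\mathcal O(r).
\]
Since $\mu'(\ga)\,d\ga/\mu(\ga)=-i\big(1+\mathcal O(r^2)\big)dt$, it follows that $I(r)=\de_{xy}/m(y)+\mathcal O(r)$.

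Now move the contour to $\T$. By Lemmas \ref{lem:norm} and \ref{lem:jump},
\[
I(r)=\frac1{2\pi i}\int_\T\Big(1-\frac{r^2}{\ga^2}\Big)G_\ga(x,y)\mu'(\ga)\,d\ga
+\sum_{\ga\in\Ga,\ |\ga|>r}\Big(1-\frac{r^2}{\ga^2}\Big)N(\ga)\Phi_\ga^+(x)\Phi_\ga^+(y).
\]
Let $r\to0$. Symmetrizing under $\ga\mapsto1/\ga$, we see that the integral term tends to $\frac1{4\pi i}\int_\T\rho_\ga(x,y)\,d\ga/\ga$. By \eqref{eq:form} this is the continuous part of the inner product. In the sum, each factor $1-r^2/\ga^2$ is positive and increases to $1$. For $x=y$, monotone convergence therefore shows that $\Psi(x,\cdot)\in\mathcal H$ and gives its norm. For $x\ne y$ the sum is then dominated, by the Cauchy--Schwarz inequality, and we may again pass to the limit.
\end{proof}

\subsection{Completeness}
It remains to show that this orthogonal system is a basis.

\begin{prop}\label{prop:complete}
The functions $\Psi(x,\cdot)$, $x\in\R_q$, span a dense subspace of $\mathcal H$.
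\end{prop}
\begin{proof}
Let $1_\ga\in\mathcal H$ be the indicator function of a point $\ga\in\Ga$. By \eqref{eq:N},
\[
\sum_{x\in\R_q}m(x)\,|\langle1_\ga,\Psi(x,\cdot)\rangle_{\mathcal H}|^2=N(\ga)^2\|\Phi_\ga^+\|^2=N(\ga)=\|1_\ga\|_{\mathcal H}^2 .
\]
This is equality in Bessel's inequality, so $1_\ga$ lies in the closed span of the $\Psi(x,\cdot)$.

Suppose that $g\in\mathcal H$ is orthogonal to every $\Psi(x,\cdot)$. Then $g$ vanishes on $\Ga$, so the integrable functions $u_x(t)=\Psi(x,e^{it})^T\mathbf v(e^{it})g(e^{it})$ satisfy $\int_0^\pi u_x(t)\,dt=0$ for all $x$. Acting in the variable $x$, the operator $L$ multiplies $u_x(t)$ by $2\cos t$. Hence
\[
\int_0^\pi(\cos t)^nu_x(t)\,dt=0,\qquad n\ge0,\quad x\in\R_q .
\]
Polynomials in $\cos t$ are dense in $C[0,\pi]$, and $\R_q$ is countable. So for almost every $t$ we have $u_x(t)=0$ for all $x$. The vectors $\Psi(x,e^{it})$ span $\C^2$, and therefore $g=0$.
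\end{proof}

\begin{thm}\label{thm:main}
For every $(a,b,c,d)\in P$, the transform $\mathcal F$ extends uniquely to an isometric isomorphism of $\mathcal L^2$ onto $\mathcal H$, and its inverse is $\mathcal G$.
\end{thm}
\begin{proof}
Let $1_x$ be the indicator function of $x\in\R_q$. The transform maps the orthonormal basis $m(x)^{-1/2}1_x$ of $\mathcal L^2$ to the functions $m(x)^{1/2}\Psi(x,\cdot)$. These form an orthonormal basis of $\mathcal H$ by Propositions \ref{prop:orth} and \ref{prop:complete}. So $\mathcal F$ has a unique unitary extension, and for $g\in\mathcal H$
\[
(\mathcal F^{-1}g)(x)=\frac{\langle\mathcal F^{-1}g,1_x\rangle}{m(x)}=\frac{\langle g,\mathcal F1_x\rangle_{\mathcal H}}{m(x)}=(\mathcal Gg)(x).\qedhere
\]
\end{proof}

\end{document}
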